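\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newtheorem{theorem}{Theorem}
\newtheorem{application}[theorem]{Application}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\widetilde{X}}
\newcommand{\bX}{\partial\widetilde{X}}
\newcommand{\cX}{\overline{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cang}{\overline{\angle}}
\newcommand{\goes}{\rightsquigarrow}

\begin{document}

\title{On transitivity and mixing of the geodesic flow on Hadamard spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize topological mixing of the geodesic flow for an arbitrary group of isometries of a complete, geodesically complete CAT(0) space. Except on simplicial trees with edges of equal length, a transitive geodesic flow is always weakly mixing, and it is mixing as soon as there is one closed geodesic. No local compactness, discreteness, hyperbolicity or rank one assumption is made. We also construct a complete flat Hilbert manifold whose geodesic flow is transitive but not mixing.
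\end{abstract}

\section{Introduction}

In non-positive curvature, topological mixing of the geodesic flow has traditionally been derived from some form of hyperbolicity. Eberlein \cite{Ebe} proved it for visibility manifolds all of whose unit vectors are non-wandering, and Ballmann \cite{Bal82} replaced visibility by the existence of a rank one geodesic, that is, one which bounds no flat half-plane. Dal'bo \cite{Dal} showed that mixing on the non-wandering set of a negatively curved manifold is equivalent to non-arithmeticity of the length spectrum; see \cite{CS} for rank one manifolds. Charitos and Tsapogas \cite{CT} carried Eberlein's method over to proper CAT($-1$) spaces in which any two points are equidistant from some boundary point.

Now let $\X$ be a proper, geodesically complete CAT(0) space and $\Gamma$ a non-elementary discrete group of isometries with limit set $\Lambda(\Gamma)=\bX$. If $\Gamma$ contains a rank one element and the Bowen--Margulis measure is finite, Ricks \cite[Theorem 4]{Ric} proved that this measure is mixing unless $\X$ is a tree with all edge lengths in a discrete subgroup of $\R$. Link \cite{Lin} obtained mixing of the measure for divergent rank one groups with non-arithmetic length spectrum. For an infinite measure this means that correlations tend to zero, which does not give topological mixing. Charitos, Papadoperakis and Tsapogas \cite{CPT} proved topological mixing with no assumption on the measure. They require that $\Gamma$ act freely, that $\bX$ be connected, and that

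\begin{description}
\item[($\Delta$)] $\X$ be Gromov hyperbolic,
\item[(U)] non-closed geodesics be determined by their endpoints,
\item[(C)] asymptotic geodesics approach each other, except at the ends of periodic flat strips,
\item[(D)] the endpoint pairs of closed geodesics bounding no flat strip be dense.
\end{description}

\noindent For proper cocompact actions, the recent work of Cavallucci, Lytchak and Stadler on rank rigidity (\cite{CLS1}, \cite[Section 4]{CLS2}) produces a rank one element from minimality of the boundary action, so that Ricks' theorem applies.

In this paper we keep only completeness and geodesic completeness of $\X$, and let $\Gamma$ be any group of isometries. Theorem \ref{main} gives necessary and sufficient conditions for weak mixing and for mixing. Apart from the trees found by Ricks, transitivity always implies weak mixing. If $\Gamma$ contains an element of positive translation length, then, with the same exception, transitivity, mixing and minimality of the action on $\bX$ are equivalent. In particular, conditions (U), (C) and (D), properness, discreteness and freeness can all be removed from the theorem of \cite{CPT}, and connectedness of $\bX$ serves only to exclude trees (Application \ref{app}). One might expect transitivity to imply mixing on every such space which is not a tree. This is false, even for free and proper actions (Theorem \ref{counter}).

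The proof uses no contraction along geodesics. We study the essential values, in the sense of Schmidt \cite{Sch}, of the Busemann cocycle. As in \cite{Dal} and \cite{Ric}, cross-ratios detect that the space is not a tree, but we take them at points of $\X$ and not at infinity. The main new tool is Proposition \ref{zigzag}, which moves a point to infinity while keeping the difference of its distances from two given points almost constant. It replaces the intermediate value argument on $\bX$ used in \cite{Ebe} and \cite{CPT}.

\section{Definitions and Preliminaries}

A \emph{Hadamard space} is a complete CAT(0) space. It is \emph{geodesically complete} if each geodesic segment lies in a geodesic line; each ray then lies in a line as well. Our general references are \cite{Bal} and \cite{BrH}. By a \emph{tree} we mean an $\R$-tree.

\medskip
\noindent\textbf{Standing Assumptions}: $\X$ is a geodesically complete Hadamard space with more than one point, $\Gamma$ is any group of isometries of $\X$, and $X=\X/\Gamma$.
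\medskip

Let $G\X$ be the space of isometric maps $g:\R\to\X$, with the topology of uniform convergence on compact sets, and write $g^{\pm}=g(\pm\infty)$. Put $GX=G\X/\Gamma$ with the quotient topology, and let $[g]$ be the class of $g$. The geodesic flow $(t\cdot g)(s)=g(s+t)$ descends to $GX$. For $\cO,\cU\subset GX$ set
\[
N(\cO,\cU)=\{t\in\R : t\cdot\cO\cap\cU\neq\emptyset\}.
\]

\begin{definition}
The geodesic flow on $GX$ is topologically transitive if $N(\cO,\cU)$ is unbounded above for all non-empty open $\cO,\cU$. It is topologically weakly mixing if every finite intersection of such sets $N(\cO,\cU)$ is unbounded above. It is topologically mixing if each such set contains all $t$ with $|t|$ large.
\end{definition}

We will omit the word ``topologically''. Since $N(\cU,\cO)=-N(\cO,\cU)$, it is enough to verify mixing for positive times.

\begin{definition}
The pair $(\X,\Gamma)$ is an arithmetic tree if $\X$ can be given the structure of a simplicial tree, with all edges of the same length, on which $\Gamma$ acts by simplicial automorphisms. Vertices of valence two or of infinite valence are allowed.
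\end{definition}

Give $\cX=\X\cup\bX$ the cone topology. Fix $o\in\X$, and put $|\gamma|=d(o,\gamma o)$ and $\Lambda(\Gamma)=\overline{\Gamma o}\cap\bX$. The \emph{translation length} of $\gamma$ is $\tau(\gamma)=\lim|\gamma^n|/n$. The action on $\bX$ is \emph{minimal} if all its orbits are dense. For $\gamma_n\in\Gamma$ and $\xi,\eta\in\bX$ we write
\[
\gamma_n\goes(\xi,\eta)\quad\text{if}\quad \gamma_no\to\xi\ \text{ and }\ \gamma_n^{-1}o\to\eta .
\]
Following Eberlein, we call the pair $(\xi,\eta)$ \emph{dual} if such a sequence exists. The next condition asks for one dual pair which is reached with bounded gaps.

\begin{description}
\item[(B)] There are $\xi,\eta\in\bX$ and $\gamma_n\goes(\xi,\eta)$ with $\sup_n\bigl(|\gamma_{n+1}|-|\gamma_n|\bigr)<\infty$.
\end{description}

Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be any group of isometries of a geodesically complete Hadamard space $\X$ with more than one point.
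\begin{enumerate}
\item[(a)] The geodesic flow on $GX$ is weakly mixing if and only if it is transitive and $(\X,\Gamma)$ is not an arithmetic tree.
\item[(b)] It is mixing if and only if $\Gamma$ acts minimally on $\bX$, condition (B) holds, and $(\X,\Gamma)$ is not an arithmetic tree.
\item[(c)] Suppose that $(\X,\Gamma)$ is not an arithmetic tree and that $\Gamma$ contains an element of positive translation length, as it does if $X$ has a closed geodesic. Then mixing, transitivity and minimality of the action on $\bX$ are equivalent.
\end{enumerate}
\end{theorem}

For part (c) we need a special case of a theorem of Karlsson and Margulis.

\begin{proposition}[{\cite[Theorem 2.1]{KM}}]\label{km}
If $\gamma$ is an isometry of a Hadamard space and $\tau=\tau(\gamma)>0$, there is a ray $r$ issuing from $o$ with $d(\gamma^no,r(n\tau))/n\to0$.
\end{proposition}

We recall some standard facts, none of which requires local compactness (see \cite[Ch.~II]{Bal} and \cite[Ch.~II.1, II.2, II.8]{BrH}). For $x\in\X$ and $z\in\cX$, let $r_{xz}:[0,\infty)\to\X$ be the unit speed geodesic from $x$ to $z$, taken to be constant after it reaches $z$. Then $z_n\to z$ if and only if $r_{xz_n}\to r_{xz}$ uniformly on compact sets, for one and hence every $x$. The sets
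\[
V(\xi,T,\rho)=\{z\in\cX : d(o,z)>T,\ d(r_{oz}(T),r_{o\xi}(T))<\rho\},\qquad T,\rho>0,
\]
form a basis of open neighborhoods of $\xi\in\bX$. Moving the terms of a sequence by a bounded distance does not affect its convergence to $\xi$. By convexity,
\begin{equation}\label{convex}
d(r_{xz}(t),r_{yz}(t))\le d(x,y).
\end{equation}

We write $\angle$ for Alexandrov angles and $\cang$ for Euclidean comparison angles, so that $\angle\le\cang$. For $z,z'\in\X\setminus\{x\}$ and $0\le t\le\min\{d(x,z),d(x,z')\}$,
\begin{gather}
\tfrac{2}{\pi}\,t\,\angle_x(z,z')\le d(r_{xz}(t),r_{xz'}(t))\le 2t\sin\bigl(\tfrac12\cang_x(z,z')\bigr)\le t\,\cang_x(z,z'),\label{angles}\\
\cang_x(z,z')\le \pi\, d(z,z')/d(x,z).\label{small}
\end{gather}
The first inequality in (\ref{angles}) also holds for boundary points. Together with (\ref{convex}), it shows that if $z_n\to\xi\in\bX$, then $\angle_x(z_n,\xi)\to0$ uniformly for $x$ in a compact set.

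The function $b_z(x,y)=d(x,z)-d(y,z)$ extends continuously to $z\in\cX$. The \emph{Busemann cocycle}
\[
c(\gamma,\zeta)=b_\zeta(\gamma^{-1}o,o),\qquad \gamma\in\Gamma,\ \zeta\in\bX,
\]
is continuous in $\zeta$ and satisfies $c(\phi\psi,\zeta)=c(\phi,\psi\zeta)+c(\psi,\zeta)$. If $\gamma_n\goes(\xi,\eta)$, then for all $x,y\in\X$
\begin{equation}\label{length}
d(x,\gamma_ny)-|\gamma_n|=b_{\gamma_ny}(x,o)+b_{\gamma_n^{-1}o}(y,o)\longrightarrow b_\xi(x,o)+b_\eta(y,o),
\end{equation}
and for all $\phi,\psi\in\Gamma$
\begin{equation}\label{multiply}
\phi\gamma_n\psi^{-1}\goes(\phi\xi,\psi\eta),\qquad |\phi\gamma_n\psi^{-1}|-|\gamma_n|\to c(\phi,\xi)+c(\psi,\eta).
\end{equation}

\subsection{Properties of geodesics and geodesic rays}

The group plays no role in this subsection. We begin with the exterior angle inequality.

\begin{lemma}\label{exterior}
If $z$ is an interior point of $[p,z']$ and $q\ne z,z'$, then
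\[
\cang_q(z,z')+\angle_{z'}(p,q)\le\angle_z(p,q).
\]
\end{lemma}

\begin{proof}
We have $\cang_z(q,z')\ge\angle_z(q,z')\ge\pi-\angle_z(p,q)$ and $\cang_{z'}(z,q)\ge\angle_{z'}(p,q)$. The three comparison angles of the triangle $(q,z,z')$ add up to $\pi$.
\end{proof}

Next we measure how far $\X$ is from a tree. From now on, $\lambda$ denotes a number in $(0,1/100]$. Call a quadruple $(x,x',y,y')$ of points of $\X$ \emph{$\lambda$-thin} if $x\neq y$ and both $d(x,x')$ and $d(y,y')$ are at most $\lambda d(x,y)$. Its \emph{cross-ratio} is
\[
Q(x,x',y,y')=d(x,y)+d(x',y')-d(x,y')-d(x',y).
\]
Let $\mu(\lambda)\in[0,\infty]$ be the supremum of $Q$ over all $\lambda$-thin quadruples.

\begin{lemma}\label{mu}
(a) Suppose $\mu(\lambda)<\infty$. If $D=d(x,y)>0$, $d(y,y')\le\lambda D$ and $0\le t\le\lambda D$, then
\[
d(r_{xy}(t),r_{xy'}(t))\le t\sqrt{\frac{2\mu(\lambda)}{\lambda D}}.
\]
(b) If $\mu(\lambda)=0$ for some $\lambda$, then $\X$ is a tree.
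\end{lemma}

\begin{proof}
(a) Put $s=\lambda D$, $x'=r_{xy}(s)$, $D'=d(x,y')$ and $e=d(x',y')$. Note that $D'\ge s$. The quadruple $(x,x',y,y')$ is $\lambda$-thin, so $0\le e-D'+s\le\mu(\lambda)$. Also $e+D'-s\le 2D'$. With $\omega=\cang_x(x',y')$, the Euclidean law of cosines gives
\[
4sD'\sin^2(\omega/2)=e^2-(D'-s)^2\le 2D'\mu(\lambda).
\]
Now apply (\ref{angles}) to $x'$ and $y'$.

(b) By (a), the germ of $r_{xy}$ at $0$ is a locally constant function of $y\in\X\setminus\{x\}$. It is therefore constant on every segment which avoids $x$. Hence $[x,y]\cap[x,y']=\{x\}$ implies $x\in[y,y']$. A uniquely geodesic space with this property is a tree.
\end{proof}

In the Euclidean plane, the next proposition amounts to following a hyperbola with foci $p,q$ to infinity.

\begin{proposition}\label{zigzag}
Let $p,q,z\in\X$ with $z\neq p,q$ and $\theta=\angle_z(p,q)\le\pi/3$. For every $\eps>0$ there is $\zeta\in\bX$ such that
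\[
|b_\zeta(p,q)-b_z(p,q)|\le\eps
\]
and such that, for both $x=p$ and $x=q$, the following hold.
\begin{enumerate}
\item[(a)] $d(r_{xz}(t),r_{x\zeta}(t))\le\theta t$ for $0\le t\le d(x,z)$.
\item[(b)] If $\mu(\lambda)<\infty$, then $d(r_{xz}(t),r_{x\zeta}(t))\le C_\lambda\,t/\sqrt{d(x,z)}$ for $0\le t\le\lambda d(x,z)$, where $C_\lambda$ depends only on $\lambda$ and $\mu(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z_0=z$. If $b_{z_k}(p,q)\le b_z(p,q)$, prolong $[p,z_k]$ beyond $z_k$ by length $\eps$; otherwise prolong $[q,z_k]$ in the same way. Call the new endpoint $z_{k+1}$, and put $\theta_k=\angle_{z_k}(p,q)$.

Assume inductively that $z_k\ne p,q$ and $\theta_k\le\pi/3$. Suppose that $[p,z_k]$ is prolonged, the other case being symmetric. Then $\angle_{z_k}(q,z_{k+1})\ge2\pi/3$, so comparison gives
\[
d(q,y)\ge d(q,z_k)+\tfrac12 d(z_k,y)\qquad\text{for } y\in[z_k,z_{k+1}].
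\]
Along this segment the convex function $d(q,\cdot)$ thus has slope between $1/2$ and $1$, while $d(p,\cdot)$ has slope $1$. In particular $z_{k+1}\neq p,q$ and
\[
0\le b_{z_{k+1}}(p,q)-b_{z_k}(p,q)\le\eps .
\]
Moreover $\cang_p(z_k,z_{k+1})=0$, and $\cang_q(z_k,z_{k+1})\le\theta_k-\theta_{k+1}$ by Lemma \ref{exterior}. Hence $\theta_{k+1}\le\theta_k$ and the induction continues. The rule for choosing the segment to be prolonged gives
\begin{equation}\label{level}
|b_{z_k}(p,q)-b_z(p,q)|\le\eps\qquad\text{for all }k.
\end{equation}

Let $x\in\{p,q\}$, and let $w:[0,\infty)\to\X$ be the unit speed broken geodesic through $z_0,z_1,\dots$. We have shown that
\begin{equation}\label{escape}
d(x,w(s'))\ge d(x,w(s))+\tfrac12(s'-s)\qquad\text{for } s'\ge s.
\end{equation}
By (\ref{angles}), whenever $k\le l$ and $t\le d(x,z_k)$,
\[
d(r_{xz_k}(t),r_{xz_l}(t))\le t(\theta_k-\theta_l).
\]
The sequence $\theta_k$ converges and $\X$ is complete, so $r_{xz_k}$ converges to a ray. Thus $z_k$ converges to some $\zeta\in\bX$, and so does $w(s)$ as $s\to\infty$. The estimate for $b_\zeta(p,q)$ follows from (\ref{level}). Taking $k=0$ and $l\to\infty$ gives (a).

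For (b), define $s_0=0$, $D_j=d(x,w(s_j))$ and $s_{j+1}=s_j+\lambda D_j$. Then $D_j\ge(1+\lambda/2)^jD_0$ by (\ref{escape}). Apply Lemma \ref{mu}(a) to $y=w(s_j)$, $y'=w(s_{j+1})$ and sum over $j$. This gives (b) with
\[
C_\lambda=\sqrt{2\mu(\lambda)/\lambda}\ \sum_{j\ge0}(1+\lambda/2)^{-j/2}.\qedhere
\]
\end{proof}

\section{Mixing of the geodesic flow}

\subsection{Topological transitivity}

The relation between the geodesic flow and dual pairs goes back to Eberlein; see \cite[Ch.~III, Sections 1 and 2]{Bal}. We include proofs because we need to keep track of the times.

\begin{lemma}\label{connect}
Let $f,g\in G\X$.

(a) Let $\cO,\cU\subset GX$ be open sets containing $[f]$ and $[g]$ respectively. There are open neighborhoods $A$ of $f^+$ and $B$ of $g^-$ in $\cX$, and numbers $\kappa\in\R$ and $\eps>0$, such that for $\gamma\in\Gamma$ and $t\in\R$
\[
\gamma o\in A,\quad\gamma^{-1}o\in B,\quad\bigl|t-|\gamma|-\kappa\bigr|<\eps\quad\Longrightarrow\quad t\in N(\cO,\cU).
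\]

(b) If $t_n\to+\infty$, $h_n\to f$ and $\gamma_n^{-1}(t_n\cdot h_n)\to g$, then $\gamma_n\goes(f^+,g^-)$ and $|\gamma_n|-t_n$ is bounded.
\end{lemma}

\begin{proof}
(a) Put $\kappa=b_{f^+}(f(0),o)+b_{g^-}(g(0),o)$. As $\cX$ is first countable, it suffices to consider sequences $\gamma_n\goes(f^+,g^-)$ and $t_n$ with $t_n-|\gamma_n|\to\kappa$, and to show that $t_n\in N(\cO,\cU)$ for large $n$.

Choose $K>0$ so that every line close enough to $f$ on $[-K,K]$ has its class in $\cO$, and likewise for $g$ and $\cU$. Put $x=f(-K)$, $y=g(K)$ and $l_n=d(x,\gamma_ny)$. Let $h_n$ be a line with $h_n(-K)=x$ and $h_n(l_n-K)=\gamma_ny$. Uniformly for $|s|\le K$,
\[
h_n(s)=r_{x,\gamma_ny}(K+s)\to f(s),\qquad
\gamma_n^{-1}h_n(l_n-2K+s)=r_{y,\gamma_n^{-1}x}(K-s)\to g(s).
\]
By (\ref{length}), $l_n-|\gamma_n|\to\kappa+2K$, that is, $l_n-2K-t_n\to0$. So $[h_n]\in\cO$ and $t_n\cdot[h_n]\in\cU$ for large $n$.

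(b) By (\ref{convex}), $h_n(t_n)\to f^+$ and $\gamma_n^{-1}h_n(0)\to g^-$. Both $d(h_n(0),o)$ and $d(h_n(t_n),\gamma_no)$ are bounded, and the assertions follow.
\end{proof}

\begin{lemma}\label{pull}
If $f\in G\X$ and $\gamma_n\goes(\xi,f^-)$, then $\gamma_nf^+\to\xi$.
\end{lemma}

\begin{proof}
Put $x=f(0)$ and $q_n=\gamma_n^{-1}x$. Then $\theta_n=\angle_x(f(-1),q_n)\to0$. Lemma \ref{exterior} gives $\cang_{q_n}(x,f(s))\le\theta_n$ for large $s$. Use (\ref{angles}), let $s\to\infty$ and apply $\gamma_n$. We obtain
\[
d(r_{x,\gamma_nx}(t),r_{x,\gamma_nf^+}(t))\le\theta_nt\qquad\text{for }t\le d(x,\gamma_nx).
\]
Since $\gamma_nx\to\xi$, also $\gamma_nf^+\to\xi$.
\end{proof}

\begin{proposition}\label{transitive}
The following are equivalent:
\begin{enumerate}
\item[(a)] the geodesic flow on $GX$ is transitive;
\item[(b)] every pair in $\bX\times\bX$ is dual;
\item[(c)] $\Gamma$ acts minimally on $\bX$ and some pair is dual.
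\end{enumerate}
\end{proposition}

\begin{proof}
Every pair has the form $(f^+,g^-)$, so (a) and (b) are equivalent by Lemma \ref{connect}. Lemma \ref{pull} shows that (b) implies (c). The set of dual pairs is closed, and it is $\Gamma\times\Gamma$-invariant by (\ref{multiply}). Hence (c) implies (b).
\end{proof}

\subsection{Essential values of the Busemann cocycle}

Throughout this subsection the geodesic flow is assumed to be transitive. For a non-empty open set $A\subset\bX$ put
\[
S(A)=\{c(\gamma,\zeta) : \gamma\in\Gamma,\ \zeta\in A,\ \gamma\zeta\in A\},
\]
and let $E=\bigcap_A\overline{S(A)}$, the intersection being taken over all such $A$. This is the topological version of Schmidt's set of essential values, and the next lemma is standard in that theory.

\begin{lemma}\label{group}
$E$ is a closed subgroup of $\R$.
\end{lemma}

\begin{proof}
Each $S(A)$ is symmetric and contains $0$. Let $s,s'\in E$, and let $A$ and $\eps>0$ be given. For some $\gamma$ the open set
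\[
A'=\{\zeta\in A:\gamma\zeta\in A,\ |c(\gamma,\zeta)-s|<\eps\}
\]
is non-empty. Choose $\gamma'$ and $\zeta$ with $\zeta,\gamma'\zeta\in A'$ and $|c(\gamma',\zeta)-s'|<\eps$. Then $c(\gamma\gamma',\zeta)$ belongs to $S(A)$ and is within $2\eps$ of $s+s'$.
\end{proof}

Given a non-empty open $A\subset\bX$, choose $\xi\in A$, $T>0$ and $0<\rho\le T/3$ with $V(\xi,T,5\rho)\cap\bX\subset A$. We call $V=V(\xi,T,\rho)$ a \emph{core} for $A$. Proposition \ref{zigzag} lets us find elements of $\overline{S(A)}$ from points of $\X$.

\begin{lemma}\label{criterion}
Let $V=V(\xi,T,\rho)$ be a core for $A$. Let $\phi,\psi\in\Gamma$ and $z\in\X$ satisfy $\phi^{-1}z,\psi^{-1}z\in V$ and $\theta=\angle_z(\phi o,\psi o)\le\pi/3$. Assume that either
\begin{enumerate}
\item[(a)] $\theta T\le4\rho$, or
\item[(b)] $\mu(\lambda)<\infty$ and both $d(z,\phi o)$ and $d(z,\psi o)$ exceed $\max\{T/\lambda,\,C_\lambda^2T^2/(4\rho)^2\}$.
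\end{enumerate}
Then $b_z(\phi o,\psi o)\in\overline{S(A)}$.
\end{lemma}

\begin{proof}
Let $\eps>0$, and let $\zeta$ be given by Proposition \ref{zigzag} for $p=\phi o$ and $q=\psi o$. In either case $d(r_{pz}(T),r_{p\zeta}(T))\le4\rho$. Applying $\phi^{-1}$ and using $\phi^{-1}z\in V$, we get $\phi^{-1}\zeta\in V(\xi,T,5\rho)$. So $\phi^{-1}\zeta\in A$, and likewise $\psi^{-1}\zeta\in A$. Therefore
\[
b_\zeta(\phi o,\psi o)=c(\phi^{-1}\psi,\psi^{-1}\zeta)\in S(A).
\]
This number is within $\eps$ of $b_z(\phi o,\psi o)$.
\end{proof}

\begin{lemma}\label{difference}
If $V$ is a core for $A$ and $A'=V\cap\bX$, then
\[
\overline{S(A')}-\overline{S(A')}\subset\overline{S(A)}.
\]
\end{lemma}

\begin{proof}
For $i=1,2$ let $s_i=c(\gamma_i,\zeta_i)$ with $\zeta_i,\gamma_i\zeta_i\in A'$. By Proposition \ref{transitive} there is a sequence $\delta_n\goes(\zeta_1,\zeta_2)$. Put $\phi_n=\gamma_1\delta_n$ and $\psi_n=\gamma_2\delta_n^{-1}$. Since $|\delta_n|=|\delta_n^{-1}|$, (\ref{multiply}) gives
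\[
\phi_n\goes(\gamma_1\zeta_1,\zeta_2),\qquad \psi_n\goes(\gamma_2\zeta_2,\zeta_1),\qquad |\phi_n|-|\psi_n|\to s_1-s_2 .
\]
For large $n$ the four points $\phi_n^{\pm1}o$, $\psi_n^{\pm1}o$ lie in $V$. By (\ref{angles}),
\[
\angle_o(\phi_no,\psi_no)\le\pi\rho/T\le\pi/3 .
\]
Lemma \ref{criterion}(a) with $z=o$ shows that $|\phi_n|-|\psi_n|\in\overline{S(A)}$. Hence $s_1-s_2\in\overline{S(A)}$, and it remains to take closures.
\end{proof}

\begin{lemma}\label{interval}
If $\X$ is not a tree, there is $\ell>0$ such that $\overline{S(A)}$ contains an interval of length $\ell$ for every non-empty open $A\subset\bX$.
\end{lemma}

\begin{proof}
Let $V=V(\xi,T,\rho)$ be a core for $A$. We choose $\ell$ and $\lambda$ as follows.

\smallskip
\noindent\textbf{Case A}: $\mu(\lambda)=\infty$ for all $\lambda$. Put $\ell=1$ and take $\lambda$ so small that $10\lambda T\le4\rho$.

\smallskip
\noindent\textbf{Case B}: $\mu(\lambda)<\infty$ for some $\lambda$. Fix such a $\lambda$, independently of $A$, and put $\ell=\mu(\lambda)/2$. This is positive by Lemma \ref{mu}(b).

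\smallskip
In both cases $\ell$ does not depend on $A$, and there is a $\lambda$-thin quadruple $(x,x',y,y')$ with $Q(x,x',y,y')>\ell$. Prolong $[y,x]$ beyond $x$ to a ray ending at $\eta$, and $[y',x']$ beyond $x'$ to a ray ending at $\eta'$. Then
\begin{equation}\label{spread}
b_\eta(y,y')+b_{\eta'}(y',y)\ge \bigl(d(x,y)-d(x,y')\bigr)+\bigl(d(x',y')-d(x',y)\bigr)>\ell .
\end{equation}

Let $z\in[y,y']$. If $x''$ lies beyond $x$ on the first ray, Lemma \ref{exterior} and (\ref{small}) give $\angle_z(x,x'')\le\angle_x(y,z)\le\pi\lambda$. Letting $x''\to\eta$, we get $\angle_z(x,\eta)\le\pi\lambda$. Similarly $\angle_z(x',\eta')\le\pi\lambda/(1-2\lambda)$. Finally, $\angle_z(x,x')\le\pi\lambda/(1-\lambda)$ by (\ref{small}). Adding these,
\begin{equation}\label{narrow}
\angle_z(\eta,\eta')\le\frac{3\pi\lambda}{1-2\lambda}<10\lambda\qquad\text{for all }z\in[y,y'].
\end{equation}

Choose $\phi_n\goes(\eta,\xi)$ and $\psi_n\goes(\eta',\xi)$, and put $F_n(z)=b_z(\phi_no,\psi_no)$. The segment $[y,y']$ is compact. Hence, for all large $n$ and all $z\in[y,y']$, we have $\phi_n^{-1}z,\psi_n^{-1}z\in V$ and, by (\ref{narrow}),
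\[
\angle_z(\phi_no,\psi_no)\le10\lambda\le\pi/3 .
\]
Also $d(z,\phi_no)$ and $d(z,\psi_no)$ tend to infinity uniformly on $[y,y']$. So Lemma \ref{criterion} applies, through (a) in Case A and through (b) in Case B. It gives $F_n([y,y'])\subset\overline{S(A)}$ for large $n$. The function $F_n$ is continuous, and
\[
F_n(y)-F_n(y')=b_{\phi_no}(y,y')+b_{\psi_no}(y',y)
\]
exceeds $\ell$ for large $n$ by (\ref{spread}). Thus $F_n([y,y'])$ is an interval of length greater than $\ell$.
\end{proof}

\begin{proposition}\label{essential}
If the geodesic flow is transitive and $(\X,\Gamma)$ is not an arithmetic tree, then $E=\R$.
\end{proposition}

\begin{proof}
Suppose first that $\X$ is not a tree. Applying Lemma \ref{interval} to the set $A'$ of Lemma \ref{difference}, we find that $[-\ell,\ell]\subset\overline{S(A)}$ for every $A$. So $E=\R$ by Lemma \ref{group}.

Now suppose that $\X$ is a tree and $E\neq\R$. Then $E\subset2a\Z$ for some $a>0$. We show that $(\X,\Gamma)$ is an arithmetic tree.

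If $\gamma\in\Gamma$ has an axis with attracting end $\zeta$, then $\gamma\zeta=\zeta$ and $c(\gamma,\zeta)=\tau(\gamma)$. By minimality, every non-empty open $A$ contains the attracting end of a conjugate of $\gamma$. Hence $\tau(\gamma)\in E$.

Let $u\ne u'$ be branch points. Take a line $f$ which meets $[u,u']$ exactly in $u$, and a sequence $\gamma_n\goes(f^+,f^-)$. For large $n$, the segments $[u,\gamma_nu]$ and $[u,\gamma_n^{-1}u]$ leave $u$ along the two germs of $f$. So $\phi=\gamma_n$ has the axis $\bigcup_k\phi^k[u,\phi u]$, which meets $[u,u']$ exactly in $u$. In the same way some $\psi\in\Gamma$ has an axis meeting $[u,u']$ exactly in $u'$. These axes are disjoint and at distance $d(u,u')$. By the classical formula for isometries of a tree with disjoint axes \cite[Section 1]{CM}, $\phi\psi$ has an axis and
\[
\tau(\phi\psi)=\tau(\phi)+\tau(\psi)+2d(u,u').
\]
Thus the distance between any two branch points lies in $a\Z$.

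Suppose there is a branch point $u$, and put $P=\{x : d(x,u)\in a\Z\}$. If $u'$ is another branch point, the median of $x,u,u'$ is either $x$ or a branch point, so $d(x,u')\equiv\pm d(x,u)$ modulo $a$. Hence $P$ is independent of $u$ and therefore $\Gamma$-invariant. It contains all branch points and cuts every ray from $u$ into segments of length $a$. It is the vertex set of the required simplicial structure.

If there is no branch point, then $\X=\R$. By minimality $\Gamma$ contains a reflection, say with center $u$. Its translations lie in $2a\Z$, so it preserves the vertex set $u+a\Z$.
\end{proof}

\subsection{Proof of topological mixing}

\begin{proposition}\label{windows}
Assume that the geodesic flow is transitive and that $(\X,\Gamma)$ is not an arithmetic tree. Let $\gamma_n\goes(\xi,\eta)$, let $\cO,\cU\subset GX$ be non-empty open sets, and let $K>0$. Then there is $m\in\R$ such that
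\[
\bigl[\,|\gamma_n|+m,\ |\gamma_n|+m+K\,\bigr]\subset N(\cO,\cU)\qquad\text{for all large }n.
\]
\end{proposition}

\begin{proof}
Take $A,B,\kappa,\eps$ from Lemma \ref{connect}(a), and let $\{s_1,\dots,s_k\}$ be $\eps/3$-dense in $[0,K]$. Put $A_0=A\cap\bX$. By Proposition \ref{essential} we can successively choose $\phi_1,\dots,\phi_k\in\Gamma$ so that the open sets
\[
A_i=\{\zeta\in A_{i-1}:\phi_i\zeta\in A_{i-1},\ |c(\phi_i,\zeta)-s_i|<\eps/3\}
\]
are non-empty. By minimality there are $\phi,\psi\in\Gamma$ with $\phi\xi\in A_k$ and $\psi\eta\in B$. Set
\[
\gamma_{n,i}=\phi_i\phi\gamma_n\psi^{-1},\qquad m=\kappa+c(\phi,\xi)+c(\psi,\eta).
\]
By (\ref{multiply}), $\gamma_{n,i}\goes(\phi_i\phi\xi,\psi\eta)\in A\times B$ and
\[
|\gamma_{n,i}|+\kappa-|\gamma_n|-m\longrightarrow c(\phi_i,\phi\xi).
\]
This limit is at distance less than $\eps/3$ from $s_i$. So, for large $n$, every $t$ in the stated interval satisfies $\bigl|t-|\gamma_{n,i}|-\kappa\bigr|<\eps$ for some $i$. Lemma \ref{connect}(a) completes the proof.
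\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\X,\Gamma)$ be an arithmetic tree with edge length $a$. Let $\cO$ be the set of classes of lines $g$ with $g(0)$ at distance less than $a/10$ from a vertex. Then $N(\cO,\cO)\subset a\Z+(-a/5,a/5)$. This set is disjoint from its translate by $a/2$, which contains $N(\cO,(a/2)\cdot\cO)$. So the flow is neither weakly mixing nor mixing. From now on we assume that $(\X,\Gamma)$ is not an arithmetic tree.

(a) Weak mixing clearly implies transitivity. Assume transitivity, and let $\cO_i,\cU_i$, $1\le i\le k$, be non-empty open sets. Using transitivity repeatedly, choose real numbers $a_i,a_i'$ for which
\[
\cO=\bigcap_i(-a_i)\cdot\cO_i\quad\text{and}\quad\cU=\bigcap_i(-a_i')\cdot\cU_i
\]
are non-empty. If $t+a_i-a_i'\in N(\cO,\cU)$, then $t\in N(\cO_i,\cU_i)$. By Propositions \ref{transitive} and \ref{windows}, $N(\cO,\cU)$ contains arbitrarily long intervals of positive numbers. So there are arbitrarily large $t$ for which this holds for all $i$.

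(b) Suppose that the action on $\bX$ is minimal and that $\gamma_n$ is as in (B). The flow is transitive by Proposition \ref{transitive}. Apply Proposition \ref{windows} with $K\ge\sup_n(|\gamma_{n+1}|-|\gamma_n|)$. As $|\gamma_n|\to\infty$, the resulting intervals cover a half-line. Hence the flow is mixing.

Conversely, suppose that the flow is mixing. The action on $\bX$ is minimal by Proposition \ref{transitive}. Given any $f,g\in G\X$, apply mixing to shrinking neighborhoods of $f$ and $g$. This yields $h_n\to f$ and $\gamma_n\in\Gamma$, indexed by all $n\in\mathbb N$, with $\gamma_n^{-1}(n\cdot h_n)\to g$. By Lemma \ref{connect}(b),
\begin{equation}\label{necessary}
\gamma_n\goes(f^+,g^-)\quad\text{and}\quad\sup_n\bigl||\gamma_n|-n\bigr|<\infty .
\end{equation}
In particular (B) holds.

(c) Let $\tau(\gamma)>0$. Apply Proposition \ref{km} to $\gamma$ and $\gamma^{-1}$. By (\ref{angles}) and (\ref{small}), both $\gamma^no$ and $\gamma^{-n}o$ converge to boundary points. Since $|\gamma^{n+1}|-|\gamma^n|\le|\gamma|$, condition (B) holds. So minimality implies mixing by (b). Mixing implies transitivity, which implies minimality by Proposition \ref{transitive}.
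\end{proof}

\section{Examples and Applications}

\subsection{Hyperbolic and rank one spaces}

\begin{application}\label{app}
Under the Standing Assumptions, suppose that $\Lambda(\Gamma)=\bX$, that $\Gamma$ fixes no point of $\bX$, and that either
\begin{enumerate}
\item[(a)] $\X$ is Gromov hyperbolic, or
\item[(b)] $\X$ is proper and some $\gamma\in\Gamma$ has an axis which bounds no flat half-plane.
\end{enumerate}
Then the geodesic flow on $GX$ is mixing if and only if $(\X,\Gamma)$ is not an arithmetic tree.
\end{application}

\begin{proof}
By Theorem \ref{main}, it suffices to prove minimality and to find an element of positive translation length. Let $Z\subset\bX$ be non-empty, closed and invariant. It has at least two points.

(a) Let triangles be $\delta$-thin. If the Gromov product of $z,z'$ at $o$ is at least $R$, convexity gives $d(r_{oz}(t),r_{oz'}(t))\le\delta t/R$ for $t\le R$. Since $\X$ is complete, it follows that $\cX$ is also the Gromov bordification. We use two facts about groups of isometries of hyperbolic spaces, proper or not \cite[Chapters 6 and 7]{DSU}. A group with unbounded orbits and no fixed boundary point contains an element of positive translation length. A closed invariant subset of the boundary with at least two points contains the limit set. The first fact gives the required element, and the second gives $Z=\bX$.

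(b) Let $\gamma^\pm$ be the endpoints of the axis. By \cite[Ch.~III, Lemma 3.3]{Bal}, $\gamma^{\pm n}\zeta\to\gamma^\pm$ for all $\zeta\neq\gamma^\mp$, and each of $\gamma^\pm$ is joined by a line to every other boundary point. The first property gives $\gamma^\pm\in Z$. Let $\xi\in\bX=\Lambda(\Gamma)$. By compactness of $\cX$ there is a sequence $\phi_n\goes(\xi,\eta)$ for some $\eta$. At least one of $\gamma^\pm$ is joined to $\eta$ by a line, so $\xi\in Z$ by Lemma \ref{pull}.
\end{proof}

A non-elementary discrete group of isometries of a proper hyperbolic space fixes no boundary point, and the boundary of a geodesically complete tree is disconnected. Hence case (a) contains the main theorem of \cite{CPT}. Case (b) gives the topological form of Ricks' dichotomy without discreteness and without finiteness of the Bowen--Margulis measure. Geodesic completeness cannot simply be dropped; see the example following Theorem 4 in \cite{Ric}.

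\subsection{Examples of flat Hilbert manifolds}

We now show that the hypothesis on translation lengths in Theorem \ref{main}(c) cannot be removed. We also give a mixing example in which no geodesic has rank one. An action is \emph{metrically proper} if $\{\gamma:|\gamma|\le R\}$ is finite for every $R$.

\begin{theorem}\label{counter}
The free group of countably infinite rank has free, metrically proper isometric actions on a separable real Hilbert space $H$ such that the geodesic flow of the complete flat Hilbert manifold $H/\Gamma$ is, respectively,
\begin{enumerate}
\item[(a)] transitive and weakly mixing, but not mixing;
\item[(b)] mixing.
\end{enumerate}
\end{theorem}

Increasing unions of groups whose fixed points escape to infinity were used by de Cornulier, Tessera and Valette \cite{CTV} to produce actions with dense orbits. We use a related device. To make the action proper we add, in the usual way, a sum of bounded actions. These come from Haagerup's theorem \cite{Haa}: if $L$ is the word length of a free group and $t>0$, then $e^{-tL}$ is positive definite.

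\begin{proof}
Take $o=0$ and identify $\partial H$ with the unit sphere. Then $z_n\to u\in\partial H$ means that $\|z_n\|\to\infty$ and $z_n/\|z_n\|\to u$.

Both examples follow the same scheme. We start with a group $\Gamma_0$ acting on a line $H_0=\R e$, $\|e\|=1$, and put $\Gamma_n=\Gamma_{n-1}*\langle s_n\rangle$ with $s_n$ of infinite order. At stage $n\ge1$ we construct an isometric action of $\Gamma_n$ on a separable Hilbert space $H_n=H_{n-1}\oplus H_n'$. Its restriction to $\Gamma_{n-1}$ will be the product of the previous action with an action on $H_n'$ in which each free generator moves $0$ by at most $2^{(1-n)/2}$. These numbers are square summable, so $\Gamma=\bigcup\Gamma_n$ acts on the Hilbert sum $H=H_0\oplus H_1'\oplus H_2'\oplus\cdots$. The orthogonal projection $H\to H_n$ is $\Gamma_n$-equivariant.

Stage $n$ uses a pair $(u_n,v_n)$ of unit vectors of $H_{n-1}$. Whenever a space $H_m$ has been constructed, we fix a countable dense set of pairs of its unit vectors and reserve infinitely many later stages for each pair. In this way every pair of unit vectors of $H$ is a subsequential limit of $(u_n,v_n)$. We will arrange that, in $H$,
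\begin{equation}\label{direction}
s_n0=R_n\bigl(u_n+O(1/n)\bigr),\qquad s_n^{-1}0=R_n\bigl(v_n+O(1/n)\bigr),\qquad R_n\to\infty .
\end{equation}
Then every pair is dual, and the flow is transitive by Proposition \ref{transitive}. Since $\Gamma$ is torsion free, metric properness will imply that the action is free.

\smallskip
(a) Let $\Gamma_0$ be trivial and $\rho_0=0$. Assume inductively that $\Gamma_{n-1}$ fixes a point $y_{n-1}$ of $H_{n-1}$. Choose
\[
\rho_n\ge\max\{\rho_{n-1},\ n(1+\|y_{n-1}\|)\}.
\]
Let $\nu$ be a new unit vector, and let $\Gamma_n$ act on the three summands of
\[
H_n=(H_{n-1}\oplus\R\nu)\oplus\ell^2(\Gamma_n/\Gamma_{n-1})\oplus K_n
\]
as follows.
\begin{itemize}
\item On $H_{n-1}\oplus\R\nu$, the group $\Gamma_{n-1}$ acts as before on $H_{n-1}$ and trivially on $\R\nu$. The generator $s_n$ fixes $y_{n-1}-n^2\rho_n\nu$, and its linear part is an orthogonal map with
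\[
\nu\mapsto\cos(1/n)\,\nu+\sin(1/n)\,u_n,\qquad \cos(1/n)\,\nu+\sin(1/n)\,v_n\mapsto\nu .
\]
Such a map exists because both pairs of unit vectors have inner product $\cos(1/n)$.
\item On $\ell^2(\Gamma_n/\Gamma_{n-1})$, put $\gamma x=\sigma(\gamma)(x+w)-w$. Here $\sigma$ is the permutation representation, and $w$ is $\rho_n$ times the indicator function of the coset $\Gamma_{n-1}$. Elements of $\Gamma_{n-1}$ fix $0$, and all other elements move it by $\sqrt2\rho_n$.
\item By Haagerup's theorem, there is an orthogonal representation $\sigma_n$ of $\Gamma_n$ on a separable space $K_n$ with a unit vector $w_n$ such that $\langle\sigma_n(\gamma)w_n,w_n\rangle=\exp(-2^{-n}L(\gamma))$. Put $\gamma x=\sigma_n(\gamma)(x+w_n)-w_n$. In this summand
\[
\|\gamma0\|^2=2-2\exp(-2^{-n}L(\gamma))\le2^{1-n}L(\gamma).
\]
\end{itemize}
The group $\Gamma_n$ fixes the point $y_n=(y_{n-1}-n^2\rho_n\nu,\,-w,\,-w_n)$ of $H_n$, so the induction continues.

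In the first summand,
\[
s_ny_{n-1}-y_{n-1}=n^2\rho_n\bigl(\sin(1/n)\,u_n+(\cos(1/n)-1)\,\nu\bigr)=n\rho_nu_n+O(\rho_n),
\]
and $s_n0$ differs from this by at most $2\|y_{n-1}\|\le2\rho_n$. The remaining components of $s_n0$ in $H$ have total norm $O(\rho_n)$. The same computation applies to $s_n^{-1}$ and $v_n$. So (\ref{direction}) holds with $R_n=n\rho_n$. The flow is transitive, and hence weakly mixing by Theorem \ref{main}(a).

An element outside $\Gamma_{n-1}$ lies in $\Gamma_m\setminus\Gamma_{m-1}$ for some $m\ge n$. Therefore
\begin{equation}\label{outside}
|\gamma|\ge\rho_n\ge n(1+\|y_{n-1}\|)\qquad\text{for }\gamma\notin\Gamma_{n-1}.
\end{equation}
For $\gamma\in\Gamma_{n-1}$ we have $|\gamma|^2\ge\sum_{m\ge n}\bigl(2-2\exp(-2^{-m}L(\gamma))\bigr)$, which tends to infinity with $L(\gamma)$. So the action is metrically proper.

Suppose that the flow were mixing. By (\ref{necessary}) there would be $\gamma_k\in\Gamma$ with $\gamma_k0\to e\in\partial H$ and $|\gamma_k|-k$ bounded. For all $k$ beyond some $k_0$ we would have $|\gamma_k|\le2\langle\gamma_k0,e\rangle$. If $\gamma_k\in\Gamma_{n-1}$, the projection of $\gamma_k0$ to $H_{n-1}$ has norm at most $2\|y_{n-1}\|$, so $|\gamma_k|\le4\|y_{n-1}\|$. Otherwise (\ref{outside}) applies. Thus the numbers $|\gamma_k|$, $k\ge k_0$, avoid all the intervals
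\[
\bigl(4\|y_{n-1}\|,\ n(1+\|y_{n-1}\|)\bigr),\qquad n\ge4 .
\]
The $n$-th interval has length at least $n$. This contradicts the boundedness of $|\gamma_k|-k$.

\smallskip
(b) Let $\Gamma_0=\langle s_0\rangle$ act on $H_0$ by $s_0x=x+e$. At stage $n$, let $s_n$ act on $H_{n-1}$ by an orthogonal map taking $v_n$ to $-u_n$, followed by translation by $n^2u_n$.

Let $H_n'$ be the $\ell^2$-space on the edges of the Cayley tree of $\Gamma_n$, oriented by the generators. Give weight $n$ to the edges labelled $s_n$ and weight $2^{-n}$ to the others. Let $\gamma\in\Gamma_n$ act on $H_n'$ by permuting the edges and then adding the signed, weighted sum of the edges on the path from $1$ to $\gamma$. In $H_n'$, the number $\|\gamma0\|^2$ is the sum of the squared weights of the letters of $\gamma$.

Then (\ref{direction}) holds with $R_n=n^2$. Moreover $|\gamma|\ge n$ outside $\Gamma_{n-1}$, and $|\gamma|^2\ge4^{-n}L(\gamma)$ on $\Gamma_{n-1}$, so the action is metrically proper. Projecting to $H_0$ shows that $\tau(s_0)\ge1$. The flow is mixing by Theorem \ref{main}(c).
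\end{proof}

\begin{remark}
The space in Theorem \ref{counter}(a) is not locally compact. We do not decide here whether (B) follows from transitivity when $\X$ is proper. By the proof of Theorem \ref{main}(c), this question concerns only groups all of whose elements have translation length zero.
\end{remark}

\end{document}
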